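\documentclass[aps,pra,onecolumn,a4paper,12pt,amsmath,amssymb,nofootinbib,tightenlines,notitlepage]{revtex4-1}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Piecewise Flat Vacuum Spacetimes from Asymptotically Massless Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van de Meent obtained exact plane waves in 't Hooft's piecewise flat model of gravity as limits of grids of massless defects. We extend this to every smooth vacuum spacetime. The approximating geometries are exactly piecewise flat, cover the whole manifold, and contain only subluminal defects and junctions. In the limit their curvature is carried locally by five families of massless grids. More generally, we show that any decomposition of the Riemann tensor into defect curvatures can be realized. It follows that the least total rest mass of the defects needed to build a spacetime is half the integral of its absolute scalar curvature. We also find the least absolute energy needed for a plane wave and for a Kerr black hole.
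\end{abstract}
\maketitle

\section{Introduction}
A system of gravitating point particles in 2+1 dimensions is a piecewise flat spacetime, with finitely many degrees of freedom in any bounded region \cite{DJH}. 't Hooft proposed to carry this feature over to 3+1 dimensions by demanding that spacetime be flat away from straight strings, which may have either a deficit or a surplus angle \cite{hooft}. The resulting geometries resemble those of Regge calculus \cite{regge}, but the defects are now physical objects. They may not move faster than light, and superluminal motion of the junctions at which they meet is also to be avoided. The second condition is a real constraint, since violent collisions appear to have no continuation that respects it \cite{collisions}.

It is not obvious that so restricted a class of geometries can reproduce general relativity at large scales. Van de Meent showed that it reproduces linearized gravitational waves \cite{linear}. He also found restrictions on the matter that can be represented at linear order, and asked whether they survive once collisions are included. He then constructed exact plane waves, as limits of wavefronts made of perpendicular massless strings of opposite energy \cite{exact}. For cylindrical waves he obtained a vacuum front followed by a wake that contains matter. General waves and black holes were left open. These results are collected in \cite{thesis}, and we know of no later work that goes further for this model. A different model with lightlike curvature, in which flat cells are glued along null hypersurfaces, was proposed in \cite{wieland}.

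More is known for Riemannian manifolds. The Lipschitz--Killing curvatures of suitable piecewise flat approximations converge \cite{CMS}, and so does the full Riemann tensor of finite element metrics of higher order \cite{GNSW}. Petrunin showed that approximation by polyhedra with deficit angles of one sign is governed by the cone generated by squares of simple bivectors \cite{petrunin}. These results do not address the causal character of the defects.

In this article we remove all symmetry assumptions from the result of \cite{exact}. We show that every smooth vacuum spacetime is a continuum limit of exact configurations whose defects and junctions are subluminal, with defects that become massless in the limit. This follows from a stronger statement. Whenever the Riemann tensor is written pointwise as a sum of curvatures of defects, there are exact configurations that consist, in the limit, of precisely those defects. No field equation or transport equation has to be imposed on the individual terms. This freedom lets us determine how much rest mass, and in important cases how much energy, the defects must carry.

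We begin by decomposing the Riemann tensor into grids and stating the main theorem (section \ref{sec:defects}). We then find, at linear order, a lattice that turns one term of the decomposition into one family of parallel defects (section \ref{sec:linear}). A short wavelength perturbation in the style of \cite{isaacson} separates the terms into thin smooth wavefronts (section \ref{sec:fronts}). We place a copy of the lattice in each front and join the copies into a triangulation with only timelike edges (section \ref{sec:mesh}). This step combines three known ideas: Delaunay triangulations containing prescribed lattices, used by Ambrosio, Brena and Conti for a scalar approximation problem \cite{ABC}; the perturbation method for Delaunay triangulations of manifolds \cite{BDG}; and Thurston's method of putting a triangulation in general position \cite{thurston}. In section \ref{sec:general} we compute the curvature of the resulting exact geometry, and in section \ref{sec:applications} we draw the consequences for waves and black holes.

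\section{Defects and grids}\label{sec:defects}
Let $(M,g)$ be a connected, smooth, time-oriented spacetime of dimension four, not necessarily compact.\footnote{The signature is $(-+++)$, and the speed of light and $8\pi$ times Newton's constant are set to one. We write $\omega^2=\omega\otimes\omega$ for a 2-form $\omega$, and $\md x\wedge\md y=\md x\otimes\md y-\md y\otimes\md x$. The sign of the curvature is such that $R_{1212}>0$ on a sphere.} We write $\Rm$ for its covariant Riemann tensor and $R$ for its scalar curvature. We fix a future-directed unit timelike field $n$, the observer, and let $|\cdot|$ be the norm of the Riemannian metric $g+2n\otimes n$.

A \emph{piecewise flat geometry} $\hat g$ on $M$ is a locally finite triangulation by smooth simplices, in which each 4-simplex has a constant Lorentzian metric in barycentric coordinates and shared edges have equal squared lengths. We call it \emph{causal} if every edge is timelike. In the description of the model given in \cite{collisions}, triangles are string worldsheets, edges are junctions and vertices are collisions. In a causal geometry all strings and junctions are therefore subluminal. The junction conditions on the holonomies hold automatically, because the holonomies come from an actual gluing of flat cells.

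Let $\delta_\sigma$ be the deficit angle of a timelike triangle $\sigma$, let $\md A$ be its area element and let $\omega_\sigma$ be its unit normal 2-form.\footnote{We compute $\omega_\sigma$ in any one of the adjacent 4-simplices. Up to sign, two choices differ by a ratio of volume elements, which tends to one in all limits considered here.} The curvature and the \emph{rest mass} of the geometry are the measures
\begin{equation}\label{eq:measures}
\cR=\sum_\sigma\delta_\sigma\,\omega_\sigma^2\,\md A,\qquad m=\sum_\sigma|\delta_\sigma|\,\md A .
\end{equation}
The second is the absolute tension of the strings times their worldsheet area. It is the Regge action with absolute values inserted.

We say that $g$ is the \emph{continuum limit} of geometries $g_j$ with timelike defects if, on compact sets, $g_j\to g$ uniformly, the total variation of $\cR_j$ stays bounded, and $\cR_j\to\Rm\,\md V$ weakly. By contraction, the energy--momentum of the defects then converges weakly to the Einstein tensor of $g$.

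In view of \eqref{eq:measures}, we call $B=\pm\omega^2$ a \emph{defect tensor} if $\omega$ is a simple 2-form with $\omega_{\mu\nu}\omega^{\mu\nu}\ge0$. It is \emph{massive} if the inequality is strict and \emph{massless} otherwise. In an orthonormal frame with time direction $n$, a 2-form is a pair of vectors $e_i=\omega_{0i}$ and $b_i=\frac12\epsilon_{ijk}\omega_{jk}$. It is simple when $\vec e\cdot\vec b=0$. The defect then points along $\vec b$ and has speed $|\vec e|/|\vec b|$. Shrinking $\vec e$ shows that massless defect tensors are limits of massive ones.

In the same basis an algebraic curvature tensor $B$ is a symmetric matrix with $3\times3$ blocks $X$ (electric), $Y$ (mixed) and $Z$ (magnetic). We define
\begin{equation}
\cE(B)=\tr Z,\qquad Q(B)=\tfrac12(X-Z)+\tfrac{\ii}{2}(Y+Y^T).
\end{equation}
Here $\cE$ is the energy density seen by $n$. The Ricci tensor of $B$ vanishes exactly when $Z=-X$, $Y=Y^T$ and $\tr X=0$. In that case $B$ is determined by $Q$, which can be any traceless symmetric complex matrix.

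Let $\omega_\zeta$ be the 2-form with $\vec e+\ii\vec b=\zeta$. The blocks of $\omega_\zeta^2$ are $\vec e\,\vec e^{\,T}$, $\vec e\,\vec b^{\,T}$ and $\vec b\,\vec b^{\,T}$, so that
\begin{equation}\label{eq:onedefect}
\cE(\omega_\zeta^2)=|\vec b|^2,\qquad Q(\omega_\zeta^2)=\tfrac12\zeta\zeta^T .
\end{equation}
The defect is massless when $\zeta\cdot\zeta=0$. For such $\zeta$ we call
\begin{equation}\label{eq:grid}
\omega_\zeta^2-\omega_{\ii\zeta}^2
\end{equation}
a \emph{grid}. Its two components are perpendicular, move together at the speed of light and have opposite energies, so it is the average curvature of the wavefronts of \cite{exact}. Its blocks show that it is Ricci flat, with $Q=\zeta\zeta^T$.

Five grids suffice for any vacuum curvature. The vectors $\zeta(w)=(1-w^2,\ii(1+w^2),2w)$ are null, and the entries of $\zeta(w)\zeta(w)^T$ span the polynomials in $w$ of degree at most four. By the Vandermonde determinant, five distinct values $w_I$ therefore give a basis of the traceless symmetric matrices. In a local frame we can write
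\begin{equation}\label{eq:five}
Q(\Rm)=\sum_{I=1}^5 c_I\,\zeta(w_I)\zeta(w_I)^T
\end{equation}
with smooth complex coefficients. If $g$ is a vacuum metric, $\Rm$ is the sum of the five grids with $\zeta=\sqrt{c_I}\,\zeta(w_I)$. Both components of each grid are continuous fields, since they do not depend on the sign of the root.

A general curvature reduces to this case. If $\omega_0$ is a massive unit 2-form, then $\Rm-\frac12R\,\omega_0^2$ has zero scalar curvature. If $l$ is null and $s$ is a unit covector orthogonal to it, the massless tensor $(l\wedge s)^2$ has Ricci tensor $l\otimes l$. Such tensors span the traceless symmetric tensors, because a quadratic form that vanishes on the light cone is a multiple of $g$. After subtracting nine of them we are left with a vacuum curvature. Hence, locally,
\begin{equation}\label{eq:decomp}
\Rm=\tfrac12R\,\omega_0^2+\text{a finite sum of continuous massless defect tensors}.
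\end{equation}
A partition of unity turns \eqref{eq:five} and \eqref{eq:decomp} into global, locally finite decompositions. The same argument shows that defect tensors span all algebraic curvature tensors at a point. By continuity the massive ones already do.

To describe which defects a geometry contains, we use \emph{test functions}. These are continuous functions $f$ on the bundle of algebraic curvature tensors that vanish outside the fibres over a compact set and satisfy $f(sB)=sf(B)$ for $s\ge0$. We put
\begin{equation}
F_{\hat g}(f)=\sum_\sigma\int_\sigma f(\delta_\sigma\omega_\sigma^2)\,\md A .
\end{equation}
These numbers record how the curvature is distributed over the positions, directions, velocities and signs of the defects.

\begin{theorem}\label{thm}
Let $\Rm=\sum_I B_I$ be a locally finite sum of continuous fields of defect tensors, and let $\varphi$ be a positive continuous function on $M$. There are causal piecewise flat geometries $g_j$ on $M$ such that $|g_j-g|\le\varphi/j$, the deficit angles tend to zero uniformly on compact sets, and
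\begin{equation}\label{eq:main}
\lim_{j\to\infty}F_{g_j}(f)=\sum_I\int_M f(B_I)\,\md V
\end{equation}
for every test function $f$.
\end{theorem}

Taking $f$ to be a cutoff times $|B|$ bounds the total variation of $\cR_j$, and taking $f$ linear gives its weak convergence. Thus $g$ is the continuum limit of the $g_j$. The next four sections prove the theorem.

\section{Linear defect lattices}\label{sec:linear}
The linearized Riemann tensor of a perturbation $k$ of a constant metric $g_0$ on $\RR^4$ is
\begin{equation}
L(k)_{\alpha\beta\mu\nu}=\tfrac12\left(\partial_\beta\partial_\mu k_{\alpha\nu}+\partial_\alpha\partial_\nu k_{\beta\mu}-\partial_\alpha\partial_\mu k_{\beta\nu}-\partial_\beta\partial_\nu k_{\alpha\mu}\right).
\end{equation}
This expression does not involve $g_0$, a fact that we will use twice.

Consider a triangulation by straight simplices. Let $g_0$ be either Euclidean, or Lorentzian with all triangles timelike. Let $k$ be constant on each simplex, with $k(e,e)$ single valued for each edge vector $e$. If $\dot\delta_\sigma$ is the derivative at $s=0$ of the deficit angle of $g_0+sk$, then
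\begin{equation}\label{eq:linid}
L(k)\,\md V_{g_0}=\sum_\sigma\dot\delta_\sigma\,\omega_\sigma^2\,\md A
\end{equation}
in the sense of distributions. In three Euclidean dimensions this identity is due to Christiansen \cite{christiansen}. We give a short derivation that covers our case.

Suppose that we cross a tetrahedron $T$ lying in the hyperplane $\ell=0$, in the direction of increasing $\ell$. The jump of $k$ vanishes on vectors tangent to $T$, so it equals $\md\ell\otimes J+J\otimes\md\ell$ for some covector $J$. Put $\Lambda_T=\frac12\md\ell\wedge J$. The tensor $L(k)$ is the exterior derivative of the connection form
\begin{equation}
\tfrac12(\partial_\beta k_{\alpha\mu}-\partial_\alpha k_{\beta\mu})\,\md z^\mu=-\sum_T(\Lambda_T)_{\alpha\beta}\,\delta(\ell)\,\md\ell\big|_T .
\end{equation}
By Stokes' theorem it is concentrated on the triangles. Its flux through a small loop around $\sigma$ is $-\sum_T\Lambda_T$, summed over the tetrahedra that the loop crosses.

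On the other hand, $1+\frac s2 g_0^{-1}k$ maps each simplex isometrically into $(\RR^4,g_0)$, to first order in $s$. On vectors tangent to $T$, the maps on its two sides differ by the isometry $1+sg_0^{-1}\Lambda_T$. The holonomy of the loop is therefore $1+sg_0^{-1}\sum_T\Lambda_T$. It is also the rotation through $s\dot\delta_\sigma$ in the sense of the loop. Hence $-\sum_T\Lambda_T=\dot\delta_\sigma\omega_\sigma$, which proves \eqref{eq:linid}. The derivation is the same in two dimensions.

Now let $B$ be an algebraic curvature tensor and place the origin at a vertex of $\sigma$. Define $k_B$ by its values on the edges,
\begin{equation}\label{eq:kB}
k_B(w-v,w-v)=-\tfrac13B(v,w,v,w),
\end{equation}
where $v$ and $w$ are the endpoints. The ten edge values of a 4-simplex determine a constant symmetric tensor on it. Let $W_\sigma(B)$ be the mass that the measure $L(k_B)\,\md^4z$ gives to $\sigma$. It is linear in $B$, depends smoothly on the vertices of the simplices around $\sigma$, and does not depend on $g_0$.

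We evaluate $W_\sigma$ on the classical Kuhn triangulation of $\ZZ^4$, which is cut out by the hyperplanes $z^i\in\ZZ$ and $z^i-z^k\in\ZZ$. Take $B=\omega^2$ with $\omega=\md z^3\wedge\md z^4$. Projection to the $(z^3,z^4)$-plane maps each 4-simplex onto a triangle of the planar Kuhn triangulation, and \eqref{eq:kB} depends only on the projected vertices. So $k_B$ is pulled back from the plane, and $L(k_B)$ is concentrated on the planes $z^3,z^4\in\ZZ$.

Six planar triangles surround the origin. On their radial edges $k_B$ vanishes, and on their outer edges it equals $-\frac13$. To compute $L(k_B)$ we may use the planar background in which these triangles are equilateral with unit sides. Its determinant is $\frac34$. By the cosine rule each angle at the origin changes at the rate $-1/(3\sqrt3)$, so that $\dot\delta=2/\sqrt3$. By \eqref{eq:linid}, the coefficient of $\omega^2\,\delta(z^3)\delta(z^4)$ in $L(k_B)$ is $\dot\delta\sqrt{3/4}=1$. We conclude that
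\begin{equation}\label{eq:lattice}
W_\sigma(\omega^2)=
\begin{cases}
\frac12\omega^2&\text{if $\sigma$ is parallel to the $(z^1,z^2)$-plane},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
There are two triangles of the first kind for each lattice point. The lattice thus produces a single family of parallel defects, all of one sign.

We will also need that the Kuhn triangulation is the Delaunay triangulation of $\ZZ^4$ for the Euclidean metric
\begin{equation}
\Gamma(z,z)=\tfrac13\Big(\sum_i(z^i)^2+\sum_{i<k}(z^i-z^k)^2\Big).
\end{equation}
Indeed, the function $\sum_iz^i(z^i-1)+\sum_{i<k}(z^i-z^k)(z^i-z^k-1)$ differs from $3\Gamma(z,z)$ by a linear term. It is non-negative on $\ZZ^4$ and vanishes there only at the five vertices of the simplex $1\ge z^1\ge\dots\ge z^4\ge0$. All other lattice points therefore lie strictly outside the circumsphere of that simplex. The remaining simplices follow by translations and permutations. The circumcentre is $\frac15(4,3,2,1)$, the circumradius is $\sqrt{2/3}$, and the least distance between lattice points is $\sqrt{4/3}$.

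\section{Smooth wavefronts}\label{sec:fronts}
To prove the theorem it suffices to solve a finite problem. Fix a compact domain $K$ with smooth boundary, a number $\varepsilon>0$, and finitely many test functions that are supported over the interior of $K$ and have Lipschitz constant at most one on the fibres. We will construct one causal geometry that is as close to $g$ as required, has deficit angles below $\varepsilon$ on $K$, and satisfies \eqref{eq:main} for these functions up to an error $\varepsilon$. The theorem then follows by a diagonal argument, using an exhaustion of $M$ and a countable dense family of Lipschitz test functions. We include cutoffs of $|B|$ in this family, so that the total variations stay bounded and \eqref{eq:main} extends to all test functions.

We first replace the given decomposition by a more convenient one,
\begin{equation}\label{eq:simple}
\Rm=\sum_{a=1}^N\rho_a\,\omega_a^2\quad\text{on }K,\qquad\omega_a=\md x_a\wedge\md y_a .
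\end{equation}
Here $\rho_a$ is a smooth function with compact support in a chart, $x_a$ and $y_a$ are linear functions of the coordinates, and $\omega_a$ is massive throughout the chart. We can do this while changing the right-hand side of \eqref{eq:main} by less than $\varepsilon/2$.

To see this, cover $K$ by small charts. In each chart, approximate every $B_I$ to within $\varepsilon'$ by a massive defect tensor with constant coefficients. Multiply these tensors by a smooth partition of unity. By homogeneity of $f$, this changes $\sum_If(B_I)$ by $O(\varepsilon')$. The new terms add up to $\Rm$ except for a smooth remainder, which is $O(\varepsilon')$ on $K$. We expand the remainder in local bases of twenty massive tensors with constant coefficients, using a second partition of unity. The bases and the second partition are fixed independently of $\varepsilon'$, so these extra terms are $O(\varepsilon')$ as well. Taking $\varepsilon'$ small gives \eqref{eq:simple}.

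Since $\omega_a$ is massive, its kernel contains a smooth future-directed timelike field $u_a$. From now on $C_0$ denotes constants that depend only on the data chosen up to this point.

The lattice of section \ref{sec:linear} handles one term of \eqref{eq:simple} at a time, so we separate the terms. Let $\chi\ge0$ be a smooth function of period one and mean one, supported on the integer translates of a closed interval of small length $\theta$. Let $P$ be a periodic function with $P''=\chi-1$. For a small wavelength $\kappa$ and phases $s_a\in[0,1]$ we define
\begin{equation}\label{eq:gprime}
g'=g-2\kappa^2\sum_a\rho_a\,P\Big(\frac{x_a}{\kappa}+s_a\Big)\,\md y_a\otimes\md y_a .
\end{equation}
The perturbation has compact support. It is $O(\kappa^2)$, and its first derivatives are $O(\kappa)$. Up to $O(\kappa)$, the curvature therefore changes only through the terms of $L(g'-g)$ in which both derivatives act on $P$. These add up to $\sum_a(\chi_a-1)\rho_a\omega_a^2$, where $\chi_a=\chi(x_a/\kappa+s_a)$. Using \eqref{eq:simple}, we find
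\begin{equation}\label{eq:Rmprime}
\Rm'=\sum_a\chi_a\rho_a\,\omega_a^2+O(\kappa)\quad\text{on }K,
\end{equation}
uniformly in the phases. The curvature now sits in $N$ trains of thin fronts. Since $\chi_a\ge0$ has mean one, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\int_Kf(\chi_a\rho_a\omega_a^2)\,\md V=\int_K\chi_a\,f(\rho_a\omega_a^2)\,\md V\longrightarrow\int_Kf(\rho_a\omega_a^2)\,\md V
\end{equation}
as $\kappa\to0$, again uniformly in the phases. In the same way, $\sum_a\int_K|\chi_a\rho_a\omega_a^2|\,\md V\le C_0$ for small $\kappa$.

Different trains cross, but little curvature lies in the crossings. Let $\Sigma_a$ be the closed set of points in the support of $\rho_a$ at which $x_a/\kappa+s_a$ lies in one of the intervals supporting $\chi$. At a fixed point and for $a\ne a'$, the average over all phases of $\chi_a$ times the indicator of $\Sigma_{a'}$ is at most $\theta$. For each $\kappa$ we can therefore choose the phases so that
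\begin{equation}
\sum_{a\ne a'}\int_{K\cap\Sigma_{a'}}|\chi_a\rho_a\omega_a^2|\,\md V\le C_0\theta .
\end{equation}

Let $V_a$ be the set of interior points of $K$ at which $\chi_a\rho_a\ne0$ and which lie in no $\Sigma_{a'}$ with $a'\neq a$. These sets are open and disjoint. By the Vitali covering theorem we can choose finitely many disjoint closed coordinate balls $D$, each contained in some $V_a$ and as small as we please, such that
\begin{equation}\label{eq:bad}
\sum_a\int_{K_0}|\chi_a\rho_a\omega_a^2|\,\md V\le C_0\theta,\qquad K_0=K\setminus\bigcup_D\operatorname{int}D .
\end{equation}
On each ball only one term of the sum in \eqref{eq:Rmprime} is present.

\section{Causal triangulations}\label{sec:mesh}
We now need a triangulation that is a Kuhn lattice in each ball and has only timelike edges. We first construct, for an auxiliary Riemannian metric, a triangulation in which no edge is nearly horizontal. Stretching it in the time direction will then make every edge timelike.

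Let $G$ be a smooth Riemannian metric on $M$, let $t$ be a smooth $G$-unit 1-form, and let $\eta>0$ be smaller than a suitable absolute constant. Suppose that each ball $D$ has coordinates $z$ in which
\begin{equation}\label{eq:GGamma}
(1-\eta)\Gamma\le G\le(1+\eta)\Gamma .
\end{equation}

The size of the simplices is set by a positive function $h$. Around each point $p$ we use the chart $z\mapsto\exp^G_p(h(p)z)$ for $|z|\le100$, where $T_pM$ carries the Euclidean metric $G_p$. We fix a small number $\xi$, depending only on $\eta$, and require that $h$ have Lipschitz constant $\xi$ for $G$. We also require $h$ to be so small that the charts are embeddings, and that $h(p)^{-2}G$ and $h(p)^{-1}t$ are within $\xi$ of their central values in the $C^3$ norm. Transition maps are then within $O(\xi)$ of Euclidean motions.

Such functions exist. The smallness conditions hold if $h\le\bar h$ for a suitable positive continuous function $\bar h$, and we can take
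\begin{equation}
h(p)=\inf_{q\in M}\big[\min(h_0,\bar h(q))+\xi\,d_G(p,q)\big].
\end{equation}
For small $h_0$ this equals $h_0$ on a neighbourhood of $K$. In the following lemma and its proof, distances are measured with $h^{-2}G$.

\begin{lemma}\label{lem:mesh}
There is a number $\tau\in(0,1)$, depending only on $\eta$, such that for small $h_0$ the manifold $M$ has a smooth triangulation with the following properties.
\begin{enumerate}
\item[(i)] Distinct vertices are at least $0.8$ apart. In the chart around any of its points, a 4-simplex is within $O(\xi)$ in $C^1$ of a straight simplex with diameter at most $2.4$ and volume at least $\tau/24$.
\item[(ii)] In such a chart each edge vector $e$ satisfies $|t_p(e)|\ge\tau$.
\item[(iii)] In each ball $D$, at distance more than $10$ from its boundary, the triangulation is the Kuhn triangulation of $h_0\ZZ^4$ with its vertices moved by $O(\eta)$.
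\end{enumerate}
\end{lemma}

To prove this, start with the points of $h_0\ZZ^4$ in each ball. They are more than a unit distance apart, since $\sqrt{4/3}>1$. Complete them to a maximal set with mutual distances at least one. Every point of $M$ is then within a unit distance of this set. Since $\sqrt{2/3}<1$, no points have been added inside a ball except near its boundary.

We move the points one at a time, each by at most $\eta$, and call the moved points vertices. Working in the chart centred at the point to be moved, we consider the earlier vertices within distance $30$. We choose the new vertex at distance at least $\tau_0$ from
\begin{enumerate}
\item[(a)] the hyperplane parallel to $\ker t_p$ through any one of them;
\item[(b)] the affine hull of any four or fewer of them;
\item[(c)] the sphere through any five affinely independent ones.
\end{enumerate}
The number of these conditions is bounded by an absolute constant. Each excludes a volume $O(\tau_0\eta^3)$ from a ball of radius $\eta$. The choice is therefore possible if $\tau_0$ is a small absolute multiple of $\eta$.

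It follows that there is a $\tau$, depending only on $\eta$, such that in every chart any distinct vertices $v_i$ in $|z|\le10$ satisfy
\begin{equation}\label{eq:dets}
|t_p(v_1-v_0)|\ge\tau,\qquad
\big|\det(1,v_i)_{i=0}^4\big|\ge\tau,\qquad
\big|\det(1,v_i,|v_i|^2)_{i=0}^5\big|\ge\tau .
\end{equation}
To see this, list the vertices in the order in which they were chosen. The first bound comes from (a). The second quantity is a product of successive heights, which are controlled by (b). The third is the second times the power of $v_5$ with respect to the sphere through the other five, and by (c) this power is at least $\tau_0^2$ in absolute value. All these quantities, as well as the volumes of lower-dimensional simplices used along the way, change only by $O(\xi)$ between charts. We take $\xi$ small enough for this to be harmless.

By \eqref{eq:dets}, the vertices in $|z|\le10$ have a unique Euclidean Delaunay triangulation. Every ball of radius $1.1$ in $|z|\le9$ contains a vertex in its interior. The Delaunay simplices therefore cover $|z|\le3$, and those that meet this region have circumradius at most $1.1$. Whether a vertex lies inside the circumsphere of a simplex is decided by the sign of a ratio of two of the determinants in \eqref{eq:dets}, and this sign is the same in overlapping charts. Hence these local triangulations agree, and they define one simplicial complex.

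We map this complex to $M$ by the Riemannian centre of mass \cite{karcher}. The point with barycentric coordinates $\lambda_i$ is sent to the nearby solution $x$ of $\sum_i\lambda_i(\exp^G_x)^{-1}v_i=0$. This map agrees on shared faces. By the implicit function theorem it is smooth on each simplex, and in a chart it is within $O(\xi)$ in $C^1$ of the affine map. Regarded as a map of the straight triangulation of the convex ball $|z|\le3$, it is thus the identity plus a small map with small Lipschitz constant. It is injective there, and its image contains $|z|\le2$. Every simplex whose image contains $p$ appears in the chart at $p$, so the map is a homeomorphism onto $M$. This proves (i) and (ii).

Finally, the circumspheres of the Kuhn simplices exclude all other lattice points strictly. They remain empty after the metric and the vertices are changed by $O(\eta)$. This proves (iii), and the lemma.

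We apply the lemma as follows. Let $u$ be a smooth $g'$-unit timelike field that is proportional to $u_a$ on each ball $D\subset V_a$. We obtain it by normalizing a convex combination of $n$ and the $u_a$, so that $|u|\le C_0$ on $K$. Lowering the index of $u$ with $g'$, we set
\begin{equation}\label{eq:G}
\lambda=\frac3\tau,\qquad G=g'+(1+\lambda^{-2})\,u\otimes u,\qquad t=\frac u\lambda .
\end{equation}
Then $G$ is Riemannian, $t$ is $G$-unit, and $g'=G-(1+\lambda^2)\,t\otimes t$. There is no circularity here, because $\tau$ does not depend on $G$.

On a ball $D\subset V_a$ the metric $G$ is determined by $g'$, $u_a$ and $\lambda$. We choose affine coordinates $z$ such that $G=\Gamma$ at the centre and $\omega_a$ is a constant multiple of $\md z^3\wedge\md z^4$. This is possible because a Euclidean isometry can take any 2-plane to any other. We take the balls in \eqref{eq:bad} small enough for \eqref{eq:GGamma} to hold.

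By (i) and (ii), every edge vector satisfies
\begin{equation}\label{eq:timelike}
g'_p(e,e)\le2.4^2-(1+\lambda^2)\tau^2<-3 .
\end{equation}
We assign to each edge the squared interval of the short $g'$-geodesic between its endpoints. This is $h(p)^2\big(g'_p(e,e)+O(\xi)\big)$, which is negative for small $\xi$. By the volume bound in (i), the constant metric that these lengths determine on a simplex is within $O(\xi)$ of $g'_p$, and so is Lorentzian. We have obtained an exact causal piecewise flat geometry $\hat g$ on all of $M$.

The same estimate gives $|\hat g-g'|=O(h)$, with a locally bounded constant. By decreasing $\kappa$ and $\bar h$ we can therefore make $|\hat g-g|$ smaller than any prescribed positive continuous function.

\section{General spacetimes}\label{sec:general}
It remains to compute $F_{\hat g}(f)$. We keep all other parameters fixed and let $h=h_0$ tend to zero on $K$.

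Let $\sigma$ be a triangle meeting $K$ and let $p$ be one of its vertices. We use $g'$-normal coordinates at $p$, measured in units of $h$. We choose them to agree to first order with the chart at $p$ or, where (iii) applies, with the lattice coordinates. This moves the nearby vertices by only $O(h)$, so the straight simplices around $\sigma$ still fit together in flat space. In these units the metric is
\begin{equation}
g_0(e,e)-\tfrac13h^2\,\Rm'_p(e,z,e,z)+O(h^3),\qquad g_0=g'_p .
\end{equation}
A squared geodesic interval is a critical value of the energy of curves. To first order it changes by the integral of the perturbation along the straight segment. The squared length of the edge from $v$ to $w$ is therefore
\begin{equation}
g_0(w-v,w-v)-\tfrac13h^2\,\Rm'_p(v,w,v,w)+O(h^3),
\end{equation}
and the correction is precisely \eqref{eq:kB}.

By (i) and \eqref{eq:timelike}, the simplices around $\sigma$ range over a compact set of non-degenerate simplices with timelike edges. Near this set the deficit angle is a smooth function of the squared lengths, and it vanishes for the lengths given by $g_0$. Hence $\delta_\sigma=h^2\dot\delta_\sigma+O(h^3)$, where $\dot\delta_\sigma$ belongs to the perturbation $k_B$ with $B=\Rm'_p$. In particular, the deficit angles tend to zero on $K$. From \eqref{eq:linid} and the homogeneity of $f$ we obtain
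\begin{equation}\label{eq:local}
\int_\sigma f(\delta_\sigma\omega_\sigma^2)\,\md A=h^4\sqrt{|\det g_0|}\;f\big(W_\sigma(\Rm'_p)\big)+o(h^4),
\end{equation}
uniformly in $\sigma$. The prefactor is the $g'$-volume of a unit coordinate cell. Only $O(h^{-4})$ triangles meet $K$, so the error terms disappear from the sum.

Let $C_1$ denote constants that depend only on $\eta$ and on the data that determine $C_0$. They do not depend on $\theta$, on $\kappa$ or on the balls. By (i), \eqref{eq:G} and the bound on $|u|$, we have
\begin{equation}\label{eq:crude}
|W_\sigma(B)|\le C_1|B| .
\end{equation}
Each vertex belongs to a bounded number of triangles. The balls of $G$-radius $0.4h$ around the vertices are disjoint, and their $g'$-volumes are comparable to the prefactor in \eqref{eq:local}. Sums over triangles are therefore controlled by Riemann sums.

Consider first the triangles to which (iii) does not apply. Those that contribute lie in a shrinking neighbourhood of $K_0$. By \eqref{eq:crude}, \eqref{eq:Rmprime} and \eqref{eq:bad}, their contribution in the limit is at most
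\begin{equation}\label{eq:badsum}
C_1\int_{K_0}|\Rm'|\,\md V\le C_1\theta+O(\kappa).
\end{equation}

Next consider a ball $D\subset V_a$. There $\Rm'=B+O(\kappa)$ with $B=\chi_a\rho_a\omega_a^2$. By \eqref{eq:crude}, the $O(\kappa)$ terms of all the balls together contribute $O(\kappa)$. The vertices are within $O(\eta)$ of the lattice, and $W_\sigma$ is smooth in the vertices and independent of $g_0$. So $W_\sigma(B)$ differs from the value $\frac12B$ or $0$ given by \eqref{eq:lattice} by a tensor $E$ with
\begin{equation}\label{eq:E}
|E|_G\le C\eta\,|B|_G ,
\end{equation}
where $C$ is an absolute constant.

We must check that the large stretch $\lambda$ does not spoil this estimate. Put $G_1=g'+2u\otimes u$, whose norm is equivalent to $|\cdot|$ up to a factor $C_0$. Since $G\le G_1$, any covariant tensor satisfies $|E|_{G_1}\le|E|_G$. Since $u$ lies in the kernel of $\omega_a$, we also have $|B|_G=|B|_{G_1}$. Hence \eqref{eq:E} gives $|E|\le C_0\eta|B|$, with a constant independent of $\lambda$.

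Each lattice cell has two triangles of weight $\frac12B$. Apart from the $O(\kappa)$ terms, the sum of \eqref{eq:local} over the ball is therefore, in the limit,
\begin{equation}\label{eq:goodsum}
\int_Df(\chi_a\rho_a\omega_a^2)\,\md V_{g'}
\end{equation}
up to an error of at most $C_0\eta\int_D|\chi_a\rho_a\omega_a^2|\,\md V$. Replacing $\md V_{g'}$ by $\md V$ costs $O(\kappa^2)$.

We add \eqref{eq:goodsum} over the balls and use \eqref{eq:bad}, \eqref{eq:RL} and \eqref{eq:badsum}. The result is
\begin{equation}
\limsup_{h_0\to0}\Big|F_{\hat g}(f)-\sum_a\int_Kf(\rho_a\omega_a^2)\,\md V\Big|\le C_0\eta+C_1\theta+r(\kappa),
\end{equation}
where $r(\kappa)\to0$ as $\kappa\to0$ for fixed $\eta$ and $\theta$. We choose $\eta$ first, which fixes $\tau$, $\lambda$ and $C_1$. We then choose $\theta$, then $\kappa$ and the phases, then the balls, and finally $h_0$. In this way the error can be made smaller than $\varepsilon/2$. This solves the finite problem of section \ref{sec:fronts} and proves Theorem \ref{thm}.

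\section{Gravitational waves and black holes}\label{sec:applications}
Applying the theorem to \eqref{eq:five} shows that every smooth vacuum spacetime is a continuum limit of causal piecewise flat geometries. This includes cylindrical waves together with their backscattered part, the regular region of colliding smooth plane waves, and waves without any symmetry. Wherever there is an orthonormal frame, the limiting distribution of defects can be taken to be that of five families of grids, moving in five directions that are fixed in this frame.\footnote{This is a statement about the distribution \eqref{eq:main}. The construction does not place the two components of a grid on the same front.}

The same method determines which spacetimes can be built from defects that become massless.

\begin{corollary}\label{cor:mass}
If $g$ is the continuum limit of geometries $g_j$, then for every continuous $\psi\ge0$ with compact support
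\begin{equation}\label{eq:mass}
\liminf_{j\to\infty}\int\psi\,\md m_j\ge\frac12\int\psi\,|R|\,\md V .
\end{equation}
Every smooth spacetime is the continuum limit of causal geometries for which $m_j\to\frac12|R|\,\md V$ weakly. In particular, the rest mass can be made to vanish in the limit if and only if $R=0$.
\end{corollary}

Indeed, the scalar curvature of $\delta_\sigma\omega_\sigma^2$ is $2\delta_\sigma$ when it is computed with $g_j$. Computing it with $g$ instead changes it by $O(|g_j-g|)\,|\delta_\sigma\omega_\sigma^2|$. This is negligible, because the total variation of $\cR_j$ is bounded. The signed measures $\sum_\sigma\delta_\sigma\,\md A$ therefore converge weakly to $\frac12R\,\md V$, and lower semicontinuity of the total variation gives \eqref{eq:mass}. For the second statement, apply the theorem to \eqref{eq:decomp}, with $f(B)$ equal to $\frac12\psi$ times the absolute scalar curvature of $B$. The massless terms do not contribute.

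A defect with speed $v$ has $|\delta_\sigma|=(1-v^2)\,|\cE(\delta_\sigma\omega_\sigma^2)|$. When the rest mass vanishes in the limit, so does the energy carried by all defects slower than any fixed $v<1$. Corollary \ref{cor:mass} also answers the question raised in \cite{linear}. Once strings may collide and branch, no restriction on the smooth energy--momentum tensor remains beyond the Einstein equation itself.

In vacuum the positive and negative energies of the defects cancel on average, and one may ask how small each can be. Let $\|Q\|_1$ be the sum of the singular values of $Q$.

\begin{corollary}\label{cor:energy}
If a vacuum metric $g$ is the continuum limit of geometries $g_j$, then for $\psi$ as above
\begin{equation}\label{eq:energy}
\liminf_{j\to\infty}F_{g_j}\big(\psi|\cE|\big)\ge\int\psi\,\|Q(\Rm)\|_1\,\md V .
\end{equation}
Equality is attained by causal geometries if the curvature is of Petrov type N wherever it is non-zero. It is also attained in the Kerr exterior, if $n$ lies in the plane of the two principal null directions.
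\end{corollary}

For a defect tensor $B$, equation \eqref{eq:onedefect} gives
\begin{equation}
\|Q(B)\|_1=\tfrac12\big(|\vec e|^2+|\vec b|^2\big)\le|\vec b|^2=|\cE(B)| ,
\end{equation}
with equality for massless defects. For the defects of $g_j$ this holds up to $O(|g_j-g|)\,|B|$. Since $\|Q(\cdot)\|_1$ is a seminorm, lower semicontinuity gives \eqref{eq:energy}.

In type N we have $Q=\zeta\zeta^T$ with $\zeta$ null, so $\Rm$ is a single grid. Its absolute energy is $|\zeta|^2=\|Q\|_1$, and the theorem gives equality. For a plane wave this shows that no arrangement of defects can use less absolute energy than the square grid of \cite{exact}.

For the Kerr metric and the stated observer there is a local spatial frame $\hat x_1,\hat x_2,\hat x_3$ in which
\begin{equation}
Q=\Psi\operatorname{diag}(-2,1,1)=\frac\Psi2\sum_{k=2,3}\sum_\pm(\hat x_k\pm\ii\hat x_1)(\hat x_k\pm\ii\hat x_1)^T ,
\end{equation}
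where $|\Psi|$ is the modulus of the Weyl scalar $\Psi_2$. This is a sum of four grids, each with absolute energy $|\Psi|$. Their total is $4|\Psi|=\|Q\|_1$, and a partition of unity preserves this value. The theorem again gives equality. Half of the total is negative, because the signed energy converges weakly to zero. Around a Schwarzschild black hole of horizon radius $r_S$, a static observer must therefore find negative energy defects with an average density of at least $r_S/r^3$ in absolute value, and this amount is sufficient.

The theorem assumes nothing about the global causal structure of $M$. We may therefore apply it to the quotient of the Kerr exterior by a time translation, and lift the result. This gives piecewise flat black hole exteriors that are exactly periodic in time, with any prescribed period. They contain no closed causal curves if $\varphi$ is small enough, since the Boyer--Lindquist time then still has a timelike gradient in every simplex. The same argument excludes closed causal curves whenever $g$ has a time function with timelike gradient.

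\section{Conclusions}
We have extended the construction of exact piecewise flat plane waves \cite{exact} to all smooth vacuum spacetimes, using only subluminal defects and junctions. The continuum limit can realize any decomposition of the Riemann tensor into defect tensors. The scalar curvature alone fixes the least rest mass of the defects, and in vacuum the Weyl tensor bounds their absolute energy from below.

Our defects become massless only in the limit, whereas those of the plane wavefronts in \cite{exact} are massless at every stage. A null plane contains only one causal direction, so an exactly massless string whose junctions are not superluminal can never be created or destroyed. Our construction relies on creating and destroying strings.

The geometries found here are complete histories in which every collision has a causal resolution. We have not given a local rule that selects these resolutions from the incoming strings, and such a dynamical completion of the model remains open. What we have shown is that the causality conditions of the model exclude no smooth solution of general relativity.

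\end{document}
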